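# Gromov hyperbolicity of the minimal metric on weakly minimally convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiacchi proved that bounded strongly minimally convex domains in $\mathbb R^d$ are Gromov hyperbolic for the minimal metric. We extend this, in every dimension, to a class of weakly minimally convex domains. In $\mathbb R^3$ the class contains all smooth bounded minimally convex domains of finite type, hence all real-analytic ones. We also give a criterion for $C^2$ domains in $\mathbb R^3$ and use it to construct a smooth, complete, Gromov hyperbolic domain of infinite type. Thus the Wang–Zimmer characterization by finite type fails without convexity.

## 1. Introduction

Let $D\subset\mathbb R^d$, $d\ge3$, be a bounded domain. A *disc* is a conformal harmonic map of the unit disc $\mathbb D$, with branch points allowed. The minimal metric of Forstnerič and Kalaj [FK] is
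$$g(x,v)=\inf\{1/s:\ s>0,\ f:\mathbb D\to D\text{ a disc},\ f(0)=x,\ df_0(1)=sv\}.$$
Let $\rho$ be its length distance, $(x|y)_o$ the Gromov product at a fixed point $o\in D$, and $\delta$ the Euclidean distance to $\partial D$. We study the following property.

**(H)** $(D,\rho)$ is complete and Gromov hyperbolic, and the identity of $D$ extends to a homeomorphism from the Gromov compactification onto $\overline D$.

Suppose $\partial D$ is $C^2$, with interior principal curvatures $\nu_1\le\dots\le\nu_{d-1}$. The domain is *minimally convex* if $\nu_1+\nu_2\ge0$, and *strongly* so if $\nu_1+\nu_2>0$.

### Previous results

- Drinovec Drnovšek and Forstnerič [DF] proved completeness for bounded convex domains and for bounded strongly minimally convex domains.
- Fiacchi [F1] proved (H) for bounded strongly minimally convex domains.
- Wang and Zimmer [WZ] characterized the Gromov hyperbolic bounded convex domains. A smooth one is Gromov hyperbolic if and only if every affine 2-plane has finite order of contact with its boundary.

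I know of no earlier Gromov hyperbolicity theorem for the minimal metric on domains that are neither convex nor strongly minimally convex.

### New results

A point $p$ near which $\partial D$ is $C^\infty$ has *finite type* if the orders of contact of $\partial D$ at $p$ with germs of immersed minimal surfaces are bounded.

**Theorem A.** Let $D\subset\mathbb R^d$ be a bounded minimally convex domain with $C^2$ boundary. Suppose each $p\in\partial D$ satisfies one of the following.

- **(S)** $\nu_1(p)+\nu_2(p)>0$.
- **(C)** $D$ is smooth and convex near $p$, and affine 2-planes have bounded order of contact with $\partial D$ at $p$.
- **(G)** $\partial D$ is smooth near $p$, the point $p$ has finite type, and either $d=3$ or $\nu_2(p)<\nu_3(p)$.

Then (H) holds, and
$$1+(x|y)_o\asymp\log\Big(2+\frac1{|x-y|+\delta(x)+\delta(y)}\Big),\qquad x,y\in D.\tag{1.1}$$
Conversely, (1.1) forces every smooth boundary point to have finite type.

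Case (S) alone is Fiacchi's theorem, and case (C) alone contains the sufficiency half of the smooth Wang–Zimmer theorem. Case (G) is new.

In $\mathbb R^3$ put $H=\nu_1+\nu_2$. A point has finite type exactly when $H$ does not vanish to infinite order there. Indeed, contact of order $k$ with a minimal graph forces $H$ to vanish to order $k-2$. If $H$ is flat, the Cauchy–Kovalevskaya theorem, with Taylor polynomials of the boundary graph as data, gives minimal graphs with arbitrarily high contact.

**Corollary.** A smooth bounded domain in $\mathbb R^3$ satisfies (H) if $H\ge0$ and $H$ has no zero of infinite order. In particular, every bounded minimally convex domain in $\mathbb R^3$ with real-analytic boundary satisfies (H).

The last assertion holds because $\partial D$ is connected [F1, Proposition 2.5] and $H>0$ somewhere. An example not covered by the earlier theorems is the solid torus of revolution with radii $2$ and $1$.

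For a minimally convex $C^2$ domain in $\mathbb R^3$, let $\mu=H\,dA$ on $\partial D$ and put
$$I_r(q)=\int\log^+\frac r{|q-y|}\,d\mu(y),\qquad P(p,r)=\max\{I_r(q):q\in\partial D,\ |q-p|\le r\}.$$

**Theorem B.** Let $D\subset\mathbb R^3$ be a bounded minimally convex domain with $C^2$ boundary.

1. $(D,\rho)$ is Gromov hyperbolic provided that, for all $p\in\partial D$ and all small $r$,
$$\mu(B(p,100r))\le C\,P(p,r).\tag{W}$$
2. If $\mu$ is a doubling measure on $\partial D$, then (H) holds.

**Theorem C.** There is a bounded minimally convex domain in $\mathbb R^3$ with $C^\infty$ boundary which satisfies (H) and has a point of infinite type. It is strongly minimally convex at every other boundary point.

I do not settle whether finite type alone suffices when $d\ge4$.

Case (G) is an analogue of results for the Kobayashi metric in $\mathbb C^2$ [F2] and in Levi corank one [Zh]. Its proof replaces an arbitrary disc by a polynomial one. This yields an expansion property of the kind introduced in [WZ]. The removal of harmonic Taylor terms in Lemma 4 is modelled on [Ca], and the candidate geodesics in Lemma 2 follow [BB].

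## 2. Preliminaries

Write $M=\partial D$ and $\mathbb D_s=\{|\zeta|<s\}$. The symbols $\lesssim$ and $\asymp$ hide uniform constants, and $x\sim y$ means that $\rho(x,y)$ is uniformly bounded. Standard elliptic estimates are as in [GT].

On a thin two-sided collar of $M$, let $\delta$ be the signed distance (positive in $D$), $\pi$ the nearest-point projection, and $n=\nabla\delta$. Put $p_t=p+tn(p)$. The metric $g$ is upper semicontinuous, and
$$|v|\lesssim g(x,v)\le |v|/\delta(x).\tag{2.1}$$
In particular $\rho(p_s,p_t)\le|\log(s/t)|$. Discs do not increase the Poincaré distance, so $\rho(f(0),f(\zeta))\le1$ for $|\zeta|\le1/2$.

For a disc $f$, let $\lambda=\lambda_f$ be its conformal factor and $T_f$ its tangent plane. Then $\Delta(u\circ f)=\lambda^2\operatorname{tr}_{T_f}\operatorname{Hess}u$. Expressions containing a factor $\lambda$ are taken to be zero at branch points.

Let $w=\omega(z)$, with $(z,w)\in\mathbb R^2\times\mathbb R^{d-2}$, be a minimal graph of bounded slope, and put $\Phi=w-\omega(z)$. Minimality gives $\operatorname{tr}_{\ker d\Phi}\operatorname{Hess}\Phi=0$. Hence $v=\Phi\circ f$ satisfies
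$$|\nabla v|\asymp\lambda\operatorname{dist}(T_f,\ker d\Phi),\qquad |\Delta v|\lesssim|\nabla^2\omega|\,\lambda\,|\nabla v|.\tag{2.2}$$

Assume from now on that $D$ is minimally convex. Fix $\kappa>\max|\nu_j|$ and put $\psi=(e^{-\kappa\delta}-1)/\kappa$. Its Hessian has eigenvalues $e^{-\kappa\delta}\nu_j/(1-\delta\nu_j)$ in the principal directions and $\kappa e^{-\kappa\delta}$ in the normal direction. For a 2-plane $T$ let
$$L(x,T)=\operatorname{tr}_T\operatorname{Hess}\psi(\pi x)\ \ge\ (\nu_1+\nu_2)(\pi x)\ \ge\ 0.$$
The eigenvalue formula shows that, on the collar,
$$|\operatorname{tr}_T\operatorname{Hess}\psi-L|\lesssim|\psi|,\qquad\text{and}\qquad \operatorname{tr}_T\operatorname{Hess}\psi\ge L/2\ \text{ in }D.\tag{2.3}$$

**Lemma 1.** Let $f:\mathbb D\to D$ be a disc, let $|\zeta_0|\le1/2$, and suppose $t=\delta(f(\zeta_0))$ is small. Then $f(\mathbb D_{7/8})$ lies in the collar, and
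$$\int_{\mathbb D_{7/8}}\big(\delta\circ f+\lambda^2L(f,T_f)\big)\lesssim t,\qquad \sup_{\mathbb D_{3/4}}\delta\circ f\lesssim t\log(1/t).$$

*Proof.* For a small fixed $c>0$, extend $\min(-\psi,c)$ by $c$ to all of $D$, and let $u$ be its composition with $f$. This is a positive superharmonic function with $u(\zeta_0)\le t$. So its integral and its Riesz mass over $\mathbb D_{15/16}$ are $O(t)$.

Since $D$ is bounded, $u$ is uniformly Lipschitz there. Hence $u\lesssim t^{1/3}$ on $\mathbb D_{7/8}$, and so $u=-\psi\circ f$ on that disc. The first estimate follows from (2.3).

On $\mathbb D_{7/8}$, the function $u$ is a nonnegative harmonic function plus the Green potential of a bounded density of mass $O(t)$. On $\mathbb D_{3/4}$ these are $O(t)$ and $O(t\log(1/t))$ respectively. ∎

### A hyperbolicity criterion

We use [Bo, Proposition 3.1]. Suppose each pair $x,y$ of vertices of a connected graph is assigned a connected subgraph $\Sigma(x,y)$ containing them. Suppose $\Sigma(x,y)$ always lies in a uniform neighbourhood of $\Sigma(x,z)\cup\Sigma(z,y)$, and has uniformly bounded diameter when $x,y$ are equal or adjacent. Then the graph is hyperbolic, and $\Sigma(x,y)$ is uniformly Hausdorff close to every geodesic from $x$ to $y$.

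Let $\Theta:M\times M\to[0,r_0]$ be symmetric, with
$$\Theta(p,q')\le K\max\{\Theta(p,q),\Theta(q,q')\},$$
and suppose $\Theta(p,q)\to0$ if and only if $|p-q|\to0$. Let $h$ be continuous on $M\times[0,r_0]$, strictly increasing in the second variable and smaller than the width of the collar, with $h(p,0)=0$. Put $\Psi(p,r)=p_{h(p,r)}$. For $x=\Psi(p,s)$ and $y=\Psi(q,s')$ define
$$r(x,y)=\max\{s,s',\Theta(p,q)\},\qquad \Sigma(x,y)=\Psi(p,[s,r(x,y)])\cup\Psi(q,[s',r(x,y)]).$$

**Lemma 2.** Assume the following.

1. For each $\Lambda\geq1$, $\rho(\Psi(p,r),\Psi(q,r'))\le C_\Lambda$ whenever $\Theta(p,q)\le\Lambda r$ and $\Lambda^{-1}\le r'/r\le\Lambda$.
2. There is $\varepsilon>0$ such that $\rho(x,y)\le\varepsilon$ implies $x\sim\Psi(p,r)$ for all $r\in[s,r(x,y)]$.

Then $(D,\rho)$ is Gromov hyperbolic. If it is also complete, then (H) holds and $(x|y)_o=\rho(o,\Sigma(x,y))+O(1)$.

*Proof.* Join points of $D$ at distance at most $\varepsilon$ by an edge. The resulting graph is quasi-isometric to the length space $(D,\rho)$. The points outside the range of $\Psi$ form a relatively compact set, and we give them the coordinates $(p_0,r_0)$ for a fixed $p_0$. By condition 1, adding paths of bounded length makes $\Sigma(x,y)$ a connected subgraph containing $x$ and $y$.

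For adjacent vertices its diameter is bounded by condition 2. If one of them lies outside the range of $\Psi$, we use compactness instead, after decreasing $\varepsilon$.

Let $z=\Psi(q',s'')$ and $\Psi(p,r)\in\Sigma(x,y)$. If $r\le Kr(x,z)$, this point is near $\Sigma(x,z)$. Otherwise $r(x,z)\le r\le Kr(z,y)$. Then $\Psi(p,r)\sim\Psi(q',r)$, which is near $\Sigma(z,y)$. So Bowditch's criterion applies. Hyperbolicity passes to $D$, being a quasi-isometry invariant of length spaces [V].

If $\rho$ is complete, the space is proper and geodesic. Stability of quasi-geodesics [BH, III.H] then gives the formula for $(x|y)_o$. By properness, $(x|y)_o\to\infty$ if and only if $r(x,y)\to0$, that is, if and only if $|x-y|+\delta(x)+\delta(y)\to0$. This identifies the two compactifications. ∎

## 3. Replacing a disc by a polynomial disc

**Proposition 3.** Let $p$ satisfy (S), (C) or (G). There are an integer $m\ge2$ and $c>0$ with the following property. Let $f:\mathbb D\to D$ be a disc with $x=f(0)$ near $p$ and $r=\lambda_f(0)>0$, and put $t=\delta(x)$. Then
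$$|\nabla(\psi\circ f)(0)|\lesssim t,\qquad r^m\lesssim t.\tag{3.1}$$
Moreover, there is a conformal harmonic map $F:\mathbb C\to\mathbb R^d$ with $F(0)=x$ and $r\,dF_0=df_0$ such that, for $|\xi|\le c$,
$$|F(\xi)-x|\lesssim|\xi|,\qquad |\psi(F(\xi))-\psi(x)|\lesssim t\big(|\xi|/r+(|\xi|/r)^m\big).\tag{3.2}$$

Replacing $f(\zeta)$ by $f(\varepsilon\zeta)$ for a fixed $\varepsilon$ only changes the constants. We may therefore assume that $\lambda_f$ is small on $\mathbb D$ and that $f(\mathbb D)$ lies in a small neighbourhood of $p$. The constants obtained for the rescaled disc do not depend on $\varepsilon$, which is chosen last.

If $U$ has bounded derivatives of order $k$, then Taylor's formula and the equivalence of norms on polynomials give
$$\sum_{j<k}s^j|\nabla^jU(0)|\lesssim s^{-2}\int_{\mathbb D_s}|U|+s^k.\tag{T}$$

Note also that if $r^2\lesssim t$ and (3.1) holds, then the affine map $F(\xi)=x+df_0(\xi)/r$ satisfies (3.2).

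### Cases (S) and (C)

In case (S), $L\gtrsim1$ near $p$. By Lemma 1 and the subharmonicity of $\lambda^2$, we have $\lambda^2\lesssim t$ on $\mathbb D_{1/4}$. Thus $|\Delta(\psi\circ f)|\lesssim t$ there. Together with the $L^1$ bound in Lemma 1, this gives (3.1) with $m=2$, and the affine map works.

In case (C) we again take $F$ affine, as in [WZ]. For $|\xi|\le1/4$, the point $x+df_0(\xi)$ is the average of $f(e^{i\theta}/2)$ against the nonnegative density $1+4\operatorname{Re}(\bar\xi e^{i\theta})$. Since $\psi$ is convex near $p$, the function $U=\psi\circ F$ is convex and nonpositive on $\mathbb D_{r/4}$. As $U(0)\ge-t$, it follows that $|U|\le2t$ there.

Let $m$ bound the order of contact. By compactness, $\sum_{j\le m}|\nabla^jU(0)|\gtrsim1$ for $x$ near $p$. Then (T) with $k=m+1$ gives $r^m\lesssim t$. Now (T) with $k=m$ gives the remaining assertions.

### Case (G): model discs

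Let $m\ge2$ bound the order of contact at $p$. The two lowest eigenvalues of $\operatorname{Hess}\psi(\pi x)$ are separated from the others near $p$. When $d=3$, this follows from the choice of $\kappa$. Their eigenspaces therefore span a smooth plane field $E(x)\subset\ker d\psi_x$.

Put $\ell=\sqrt L$. As the square root of a smooth nonnegative function, $\ell$ is Lipschitz in $(x,T)$ for $x$ near $p$. The spectral gap gives
$$\big|d\psi_x|_T\big|\lesssim\operatorname{dist}(T,E(x))\lesssim\ell(x,T).\tag{3.3}$$
Write $\ell_f=\ell(f,T_f)$.

Choose coordinates $(z,w)\in\mathbb C\times\mathbb R^{d-2}$ with $E(p)=\mathbb C\times\{0\}$. For a holomorphic $\mathbb C^{d-2}$-valued function $\gamma$, the Weierstrass formula
$$W_\gamma(\xi)=\Big(\xi-\overline{\int_0^\xi\gamma\cdot\gamma}\,,\ 2\operatorname{Re}\int_0^\xi\gamma\Big)$$
defines a conformal harmonic immersion, where the dot product is bilinear. Its tangent plane at $\xi$ depends only on $\gamma(\xi)$. For a small fixed $\varepsilon_0$, the values $|\gamma|<2\varepsilon_0$ form a chart of the Grassmannian around $E(p)$. In this chart $E(x)$ is a smooth function $b(x)$.

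A *model* is a map $F=y+W_\gamma$, where $y$ is near $p$ and $\gamma$ is a polynomial of degree less than $m$ with bounded coefficients and $|\gamma(0)|\le\varepsilon_0$. The constants and smallness requirements in the next two lemmas depend on the coefficient bound.

**Lemma 4.** Let $F$ be a model, $U=\psi\circ F$, and $s$ small. Suppose $\ell_F\le\eta$ on $\mathbb D_s$ and $|U(0)|+s|\nabla U(0)|\le s^2\eta^2$. Then there is a model $\tilde F$, with a larger but uniform coefficient bound and the same 1-jet at $0$, such that
$$\sup_{\mathbb D_s}|\psi\circ\tilde F|\lesssim s^2\eta^2+s^{m+1}.$$

*Proof.* Put $\eta'=\eta+s^m$ and $e=\nabla\psi(p)\in\{0\}\times\mathbb R^{d-2}$. For $k=2,\dots,m$ in turn, we make $\partial_\xi^kU(0)$ vanish while keeping $\ell_F\lesssim\eta'$ on $\mathbb D_s$.

Adding $a\xi^{k-1}e$ to $\gamma$ changes $U$ by $\frac2k\operatorname{Re}(\beta a\xi^k)+O(|\xi|^{k+1})$. Here $\beta=\langle\nabla\psi(y),e\rangle+O(\varepsilon_0)$ is close to $1$. So the required $a$ satisfies $|a|\lesssim|\partial_\xi^kU(0)|\lesssim1$.

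By (3.3), $|\nabla U|\lesssim\eta'$ on $\mathbb D_s$. Applying (T) to $\nabla U$ gives $|a|s^{k-1}\lesssim\eta'$. Thus $F$ and its tangent planes move by $O(\eta')$ on $\mathbb D_s$, and the bound on $\ell_F$ persists.

After the last step, every nonzero Taylor term of $U$ of degree $2,\dots,m$ is divisible by $\xi\bar\xi$. These terms are determined by the Taylor terms of $\Delta U$ of degree at most $m-2$. By (2.3), $|\Delta U|\lesssim\eta'^2+|U|$. Applying (T) to $\Delta U$ therefore gives
$$\sup_{\mathbb D_s}|U|\lesssim s^2\eta'^2+s^2\sup_{\mathbb D_s}|U|+s^{m+1}.$$
Since $s$ is small, the middle term can be absorbed. ∎

**Lemma 5.** For models based close enough to $p$ and for small $s$, we have $\sup_{\mathbb D_s}\ell_F^2\gtrsim s^{m-2}$.

*Proof.* Suppose a model with $F(0)=p$ had $\ell_F^2=O(|\xi|^{m-1})$. Then $U(0)=0$ and $\nabla U(0)=0$. For every small $s$, Lemma 4 would give a model $F_s$ based at $p$ with $|\psi\circ F_s|\lesssim s^{m+1}$ on $\mathbb D_s$. By (T), a subsequential limit as $s\to0$ would have contact of order greater than $m$, which is impossible.

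By compactness of the set of coefficients, $\sum_{j\le m-2}|\nabla^j(\ell_F^2)(0)|\gtrsim1$ for all models based near $p$. Now apply (T) with $k=m-1$. ∎

### Case (G): proof of Proposition 3

Let $\varrho=\max_{|\zeta|\le1/2}(1-2|\zeta|)^2\lambda(\zeta)$ be attained at $\zeta_0$, and put
$$\sigma=1-2|\zeta_0|,\qquad R=\varrho/\sigma=\sigma\lambda(\zeta_0).$$
Then $r\le\varrho\le R$, the number $R$ is small, and $\lambda\le4\varrho$ on $\mathbb D_{1/4}$. If $\varrho^2\lesssim t$, the argument of case (S) applies. So we may assume that $t/\varrho^2$ is smaller than a suitable fixed constant.

**Step 1: a model near $\zeta_0$.** On $|\zeta-\zeta_0|\le\sigma/4$ we have $\lambda\le4\lambda(\zeta_0)$. By the Cauchy estimates, $df/\lambda(\zeta_0)$ is nearly constant on $|\zeta-\zeta_0|\le c_1\sigma$ for a small fixed $c_1$. This piece of surface has area $\asymp R^2$, so by Lemma 1 the mean of $\ell_f^2$ on it is $O(t/R^2)$. By (3.3), its tangent planes are close to $E(p)$.

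After conjugating $\zeta$ if necessary, the holomorphic part of $z\circ f$ is therefore a coordinate $\xi$ centred at $\zeta_0$. In this coordinate $f=f(\zeta_0)+W_G$ on a disc of radius $\asymp R$, with $G$ holomorphic and $|G|\le\varepsilon_0/2$. Put
$$\eta=\sqrt t/R+R^m.$$
By (3.3), the mean of $|G-b\circ f|$ on this disc is $O(\eta)$.

Let $k\le m$ be the least positive integer with $\eta\ge R^k$. We claim that, on smaller discs of radius $\asymp R$,
$$|G^{(j)}|\lesssim1+\eta R^{-j}\qquad(0\le j\le k).$$
Suppose this is known for the orders below $j$. By the choice of $k$, those derivatives are bounded. So $f$ and $b\circ f$ are bounded in $C^j$ as functions of $\xi$. For a radial mollifier $\chi$ whose radius is a small multiple of $R$, the mean value property gives
$$G=(b\circ f)*\chi+(G-b\circ f)*\chi.$$
Differentiating $j$ times proves the claim.

The Taylor polynomial $\gamma$ of $G$ of degree $k-1$ thus has bounded coefficients. The model $F_0=f(\zeta_0)+W_\gamma$ satisfies
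$$|G-\gamma|\lesssim\eta,\qquad |f-F_0|\lesssim R\eta\qquad\text{on }|\xi|\le c_2R.\tag{3.4}$$
Since $\ell$ is Lipschitz, the mean of $\ell_{F_0}^2$ on this disc is $O(\eta^2)$. By (T) with order $2m$ and Taylor's formula, $\ell_{F_0}\lesssim\eta$ on $\mathbb D_{5R}$. Lemma 5 now gives $R^{m-2}\lesssim t/R^2+R^{2m}$. Therefore
$$R^m\lesssim t,\qquad \eta\lesssim\sqrt t/R.\tag{3.5}$$

**Step 2: propagation to the centre.** Over a disc of fixed radius, which contains $z(f(\mathbb D))$, the model $F_0$ is a minimal graph $w=\omega(z)$ with bounded derivatives. Put $v=(w-\omega(z))\circ f$ and $\Omega=\{1-2|\zeta|\ge\sigma/2\}\supset\mathbb D_{1/4}$.

Integrating $\lambda\le\varrho(1-2|\zeta|)^{-2}$ along radii shows that $|f-f(\zeta_0)|\le2R$ on $\Omega$. So for $\zeta\in\Omega$, the graph has $\ell\lesssim\eta$ at its point over $z(f(\zeta))$. That point is at distance $|v(\zeta)|$ from $f(\zeta)$. From (2.2), (3.3) and the Lipschitz property of $\ell$ we obtain, on $\Omega$,
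$$|\nabla v|\lesssim\lambda(\ell_f+|v|+\eta),\qquad \lambda\ell_f\lesssim\lambda(\eta+|v|)+|\nabla v|,\qquad|\Delta v|\lesssim|\nabla v|.\tag{3.6}$$

Consider the segments $[a,a+\zeta_0]\subset\Omega$ with $a\perp\zeta_0$ and $|a|\le c_3\sigma$, where $c_3\le1/16$ is small. Along each of them $\int\lambda\lesssim R$. By (3.4) and (3.5), $|v(a+\zeta_0)|\lesssim\sqrt t$. By Lemma 1, Fubini and Cauchy–Schwarz, one of them has $\int\lambda\ell_f\lesssim\sqrt{t/\sigma}$. (If $\zeta_0=0$, take $a=0$.) Gronwall's inequality and (3.6) give $|v(a)|\lesssim\sqrt{t/\sigma}$. Since $\varrho\le\sigma$, we get $\varrho|v(a)|\lesssim\sqrt t$.

Let $X=\|\nabla v\|_{L^2(\mathbb D_{1/4})}$. The last inequality in (3.6) and interior estimates give $|\nabla v|\lesssim X$ on $\mathbb D_{1/8}$. The Poincaré inequality then gives $\|v\|_{L^2(\mathbb D_{1/4})}\lesssim|v(a)|+X$. By the first inequality in (3.6) and Lemma 1,
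$$X\lesssim\sqrt t+\varrho(|v(a)|+X+\eta)\lesssim\sqrt t+\varrho X.$$
Since $\varrho$ is small, $X\lesssim\sqrt t$. Using the second inequality in (3.6), we conclude that
$$|\nabla v|+\varrho|v|+\lambda\ell_f\lesssim\sqrt t\qquad\text{on }\mathbb D_{1/8}.\tag{3.7}$$

By (2.3), the function $u=\psi\circ f$ satisfies $|\Delta u|\lesssim t+|u|$ on $\mathbb D_{1/8}$. Its $L^1$ norm is $O(t)$, so $|\nabla u(0)|\lesssim t$. With (3.5), this proves (3.1).

**Step 3: construction of $F$.** If $r^2\lesssim t$, take $F$ affine. Otherwise $\eta_1=\sqrt t/r$ is small.

Let $F_0(\xi_1)$ be the point of the graph over $z(x)$, so that $|\xi_1|\le4R$. By (3.7) and (2.2), this point and its tangent plane are within $O(\eta_1)$ of $x$ and $T_f(0)$. Hence there is a constant vector $a_0=O(\eta_1)$ such that the model
$$F_1=x+W_{\gamma(\xi_1+\,\cdot\,)+a_0}$$
is tangent to $T_f(0)$ at $0$. It satisfies $\ell_{F_1}\lesssim\eta_1$ on $\mathbb D_r$.

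By (3.1), Lemma 4 applies with $s=r$ and a constant multiple of $\eta_1$. It gives a model $F$ with the same 1-jet and $|\psi\circ F|\lesssim t$ on $\mathbb D_r$. Then (T) with $k=m$ and $r^m\lesssim t$ give (3.2). Precomposing with a linear conformal map of norm $\asymp1$ arranges $r\,dF_0=df_0$. ∎

## 4. Proof of Theorem A

By compactness, Proposition 3 holds on a collar with a single $m$ and uniform constants. By (3.1),
$$g(x,v)\gtrsim\frac{|d\delta_x(v)|}{\delta(x)}+\frac{|v|}{\delta(x)^{1/m}}.\tag{4.1}$$
Together with (2.1), this shows that $\rho$ is complete and that
$$1+\rho(o,x)\asymp\log(2+1/\delta(x)).\tag{4.2}$$

Let $f,F,x,r,t$ be as in Proposition 3, and let $s\ge0$ be small. Near $x$, translation by $sn(x)$ decreases $\psi$ by at least $s/2$. Put $\Lambda=c'((t+s)/t)^{1/m}$ with $c'$ small. Then $\Lambda r$ is small by (3.1). By (3.2), the disc $\zeta\mapsto F(\Lambda r\zeta)+sn(x)$ lies in $D$, and its differential at $0$ is $\Lambda\,df_0$. Hence
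$$g(x+sn(x),v)\lesssim\Big(\frac{\delta(x)}{\delta(x)+s}\Big)^{1/m}g(x,v).\tag{4.3}$$

Fix a small $r_0$. We claim that, for $s,s'\le r_0$,
$$\rho(p_s,q_{s'})\le1\ \Longrightarrow\ s'\asymp s\ \text{ and }\ \rho(p_u,q_u)\lesssim(s/u)^{1/m}\ \text{ for }s\le u\le r_0.\tag{4.4}$$
Join the two points by a curve $\alpha$ of length at most $2$. By (4.1), $\delta\circ\alpha\asymp s$. If $u\lesssim s$, the claim follows by adding normal segments.

Otherwise consider $\beta=(\pi\alpha)_u=\alpha+(u-\delta(\alpha))n(\alpha)$. It satisfies $|\beta'-\alpha'|\lesssim|d\delta(\alpha')|+u|\alpha'|$. By the triangle inequality, (2.1) and the upper semicontinuity of $g$, the metric speed of $\beta$ for $\rho$ is at most
$$g(\beta,\alpha')+|\beta'-\alpha'|/u\ \lesssim\ \big((s/u)^{1/m}+s/u+s^{1/m}\big)\,g(\alpha,\alpha').$$
Here we used (4.3) and (4.1). Integrating proves (4.4).

Define $\Theta(p,q)=\inf\{s\le r_0:\rho(p_s,q_s)\le1\}$, with value $r_0$ if the set is empty. Applying (4.4) with $u$ a large fixed multiple of $s$ gives the quasi-triangle inequality for $\Theta$. From (4.1) and (2.1),
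$$|p-q|^m\lesssim\Theta(p,q)\lesssim|p-q|.\tag{4.5}$$

Take $h(p,r)=r$ in Lemma 2. Condition 1 follows from (4.4) and the bound for normal segments, or from compactness when $r\asymp r_0$. Condition 2 holds because $\rho(p_s,q_{s'})\le1$ implies $\max\{s',\Theta(p,q)\}\lesssim s$. This proves (H). The maximum of $\delta$ on $\Sigma(x,y)$ is $r(x,y)$, so Lemma 2, (4.2) and (4.5) give (1.1).

Conversely, assume (1.1). Let $F$ be a conformal harmonic immersed germ at $p$ with contact of order at least $k\ge2$. For small $s$ and $t=C_Fs^k$, the map $F+tn(p)$ sends $\mathbb D_s$ into $D$. The points $x=p_t$ and $y=F(s/2)+tn(p)$ satisfy $\rho(x,y)\le1$ and $|x-y|\asymp s$. So $(x|x)_o\le(x|y)_o+1$, and (1.1) gives
$$k\log(1/s)\le C\log(1/s)+O_F(1),$$
with $C$ independent of $F$. Letting $s\to0$ gives $k\le C$. ∎

## 5. Proof of Theorem B

All radii and heights in this section are small. The function $P$ is continuous, and
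$$\mu(B(p,r/2))\lesssim P(p,r)\lesssim r^2,\qquad P(q,r)\le P(p,r+|p-q|).$$
In particular, doubling implies (W).

Assume (W). If $P(p,r)=0$, then $P(q,r)=0$ for $|q-p|\le r$. Connectedness of $M$ would then give $H\equiv0$, which is impossible. So $P$ is positive, and hence strictly increasing in $r$. We apply Lemma 2 with
$$h=P,\qquad\Theta(p,q)=\min\{|p-q|,r_0\}.$$

### 5.1. Minimal graphs

Near $p$, write $D=\{x_3>\phi(z)\}$ over the tangent plane at $p$. Then $\operatorname{div}\big(\nabla\phi/\sqrt{1+|\nabla\phi|^2}\big)=H$. We identify points of $M$ with their $z$-coordinates.

Let $w$ solve the minimal surface equation on $|z|<8r$ with boundary values $\phi$. Affine barriers give $|\nabla w|\lesssim r$, and interior estimates give $|\nabla^2w|\lesssim1/r$ on $|z|\le3r$. The difference $V=w-\phi\ge0$ has zero boundary values and solves $-\operatorname{div}(a\nabla V)=H$, with $a$ symmetric and uniformly elliptic.

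By [LSW], the Green function of such an operator on a disc is comparable to that of the Laplacian on compact subsets. After scaling, the constants depend only on the ellipticity and the subset. Using the maximum principle for the upper bound near $|z|=8r$, we get
$$I_{2r}(q)\lesssim V(q)\lesssim I_r(q)+\mu(B(p,9r))\qquad(|z(q)|\le3r).\tag{5.1}$$

For small $t>0$, the graph of $w+t$ is a minimal disc in $D$. Its part over $3r<|z|<8r$ has conformal modulus bounded below. So its part over $|z|\le3r$ has bounded Poincaré diameter. Thus
$$q_{t+V(q)}\sim p_{t+V(p)}\qquad(|q-p|\le3r).\tag{5.2}$$

**Lemma 6.**

(a) If $|p-q|\le r$ and $t\ge P(p,r)$, then $p_t\sim q_t$.

(b) If $I_r(p)+\mu(B(p,9r))\lesssim t\le P(p,2r)$, then $p_t\sim\Psi(p,2r)$.

*Proof.* (a) By (5.1) and (W), both $V(p)$ and $V(q)$ are $O(t)$. Apply (5.2).

(b) We have $t+V(p)\asymp t\le P(p,2r)$, while $V\gtrsim P(p,2r)$ at some point of $M\cap\overline B(p,2r)$. By continuity, some $q$ in this set has $t+V(q)\asymp P(p,2r)$. Then $p_t\sim q_{P(p,2r)}$ by (5.2). Now use (a) with radius $2r$. ∎

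By (W), part (b) applies to every $t\in[P(p,r),P(p,2r)]$. So $\Psi(p,[r,2r])$ has bounded diameter. If $|p-q|\le r$, then $t=P(p,2r)$ lies between $P(q,r)$ and $P(q,3r)$, and hence
$$\Psi(p,r)\sim p_t\sim q_t\sim\Psi(q,r).$$
Together with compactness at radii comparable to $r_0$, these facts give condition 1 of Lemma 2.

### 5.2. Large discs cover most of the boundary

**Lemma 7.** There is $K$ such that the following holds for all $p\in M$ and all small $r$. Let $f:\mathbb D\to D$ be a disc with $\delta(f(0))\le r^{3/2}$. Suppose that $|f-p|\le2r$ and $\lambda>Kr$ at some point of $\mathbb D_{1/2}$. Then there is a ball $B^*$ of radius $r/10$ such that
$$\mu(B(p,20r)\setminus B^*)\lesssim\inf_{\mathbb D_{1/2}}\delta\circ f.$$

*Proof.* It suffices to show that $\pi f(\mathbb D_{3/4})$ cannot omit two points of $M\cap B(p,20r)$ at distance at least $r/10$. The estimate then follows from the area formula, the inequality $L\ge H\circ\pi$, and Lemma 1.

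Suppose there are counterexamples $f_j,p_j,r_j$ with $r_j\to0$ and $K=j$. Put $u_j=(f_j-p_j)/r_j$, rotated so that the tangent plane of $M$ at $p_j$ is horizontal. The spherical derivatives $u_j^\#=\lambda_{u_j}/(1+|u_j|^2)$ are unbounded on $\mathbb D_{1/2}$.

We use Zalcman's rescaling [Za]. Let $\zeta_j$ maximize $(5/8-|\zeta|)u_j^\#(\zeta)$, and put
$$N_j=\max\{1,|u_j(\zeta_j)|\},\qquad G_j(\zeta)=N_j^{-1}\,u_j\Big(\zeta_j+\frac{\zeta}{N_j\,u_j^\#(\zeta_j)}\Big).$$
On discs exhausting $\mathbb C$ we have
$$\lambda_{G_j}\le2(N_j^{-2}+|G_j|^2),\qquad |G_j(0)|\le1\le\lambda_{G_j}(0).$$
A subsequence converges locally uniformly in the spherical metric to a nonconstant map $G:\mathbb C\to\mathbb R^3\cup\{\infty\}$ with $G(0)$ finite.

Since $\lambda_{u_j}\lesssim1/r_j$ on $\mathbb D_{5/8}$, we have $N_j^2\lesssim1/r_j$, and so $N_jr_j\to0$. By Lemma 1, $\delta\circ f_j=o(r_j)$ on $\mathbb D_{3/4}$. The finite values of $G$ therefore lie in the horizontal plane. On the component $\Omega$ of $\{G\ne\infty\}$ containing $0$, the map $G$ is thus holomorphic or antiholomorphic. After a reflection, assume it is holomorphic.

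Suppose $\Omega$ had a boundary point in $\mathbb C$. Near it, $1/G$ extended by zero outside $\Omega$ is holomorphic by Radó's theorem, so the point is an isolated pole. This contradicts the maximum principle for the harmonic maps $G_j$ on a small surrounding circle. Hence $G$ is entire.

If $N_j\to\infty$ along a subsequence, then $|G'|\le2|G|^2$. In that case $G$ has no zeros, and $1/G$ is a zero-free entire function with bounded derivative. So $G$ is constant, a contradiction.

Thus $N_j$ is bounded, and the two rescaled omitted points subconverge to distinct points of the plane. By Picard's theorem, $G$ takes one of these values. By stability of the local degree, $\pi f_j$ takes the corresponding omitted value for large $j$, a contradiction. ∎

Put $Z(p,r)=\{q_t:|q-p|<r,\ 0<t<P(q,2r/9)\}$, and enlarge $K$ if necessary.

**Lemma 8.** If a disc $f:\mathbb D\to D$ has $f(0)\in Z(p,r)$ and $\lambda(0)>Kr$, then $f(0)\sim\Psi(p,r)$.

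*Proof.* By the Cauchy estimates, $f(\mathbb D_{1/2})\not\subset B(p,20r)$. By Lemma 1, $\delta\circ f=o(r)$ there. So there is a radial segment $J\subset\mathbb D_{1/2}$, starting at $0$, which ends when $|\pi f-p|$ first equals $18r$.

Let $B^*$ be given by Lemma 7, and let $\mu'$ be the restriction of $\mu$ to $B(p,20r)\setminus B^*$. Choose an interval of length $r$ in $[3r,18r]$ such that, for $s$ in this interval, the sphere $|q-p|=s$ has distance at least $r$ from $B^*$. For $q\in M$ on such a sphere,
$$I_r(q)\le\int\log^+\frac r{\big|s-|y-p|\big|}\,d\mu'(y).$$
The mean of the right side over the interval is $O(\mu'(M))$. By Lemma 7, some point $q_t\in f(J)$ therefore satisfies
$$I_r(q)+\mu(B(q,r))\lesssim\mu'(M)\lesssim t.$$

If $t\le P(q,2r/9)$, then $q_t\sim\Psi(q,2r/9)$ by Lemma 6(b). Otherwise, by continuity, $f(J)$ contains a point $\Psi(q',2r/9)$ with $|q'-p|\le18r$. In either case, condition 1 and the bounded diameter of $f(J)$ give the result. ∎

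We now check condition 2 of Lemma 2, with $\varepsilon=1/(8K)$. Join $x=\Psi(p,s)$ to $y$ by a curve $\alpha$ of length at most $2\varepsilon$, and let $s\le r\le r(x,y)$. If $s\ge2r/9$, condition 1 suffices. Otherwise $x\in Z(p,r)$ and $y\notin Z(p,r)$.

If $\alpha$ first leaves $Z(p,r)$ at a point $\Psi(q',2r/9)$, condition 1 again suffices. If not, $\alpha$ travels Euclidean distance at least $r/2$ inside $Z(p,r)$. At some point of this part, $|\alpha'|>Kr\,g(\alpha,\alpha')$. That point is the centre of a disc with $\lambda(0)>Kr$, so Lemma 8 applies. This proves Theorem B(1).

### 5.3. Completeness

Let $\mu^*(p,R)$ be the infimum of $\mu(B(p,20R)\setminus B^*)$ over all balls $B^*$ of radius $R/10$.

**Proposition 9.** Assume (W), and assume that for each $p\in M$
$$P(p,r)=o\Big(\mu^*\big(p,\,r\sqrt{\log(1/r)}\big)\Big)\qquad\text{as }r\to0.\tag{5.3}$$
Then (H) holds.

*Proof.* By Lemma 2 we only need completeness. By (2.1), it suffices to show that a curve tending to a point $p\in M$ has infinite length.

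Put $R=r\sqrt{\log(1/r)}$ and $r'=r/20$. Let $w$ be the minimal graph of §5.1 over $|z|<8r'$. By (5.1), there is a constant $C_0$ such that $0\le w-\phi\le t:=C_0P(p,r)$ on $|z|\le3r'$. Put $u=x_3-\phi(z)$ and $\tau=x_3-w(z)+2t$, so that $u+t\le\tau\le u+2t$ there. Consider the boxes
$$\mathcal B_r=\{|z|<r',\ 0<u<4t\},\qquad \mathcal B_r'=\{|z|<r'/2,\ 0<u<t\}.$$

Let $f$ be a disc in $D$ centred in $\mathcal B_r$. By Lemma 7 at scale $R$ and (5.3), we have $\lambda\le KR$ at all points of $\mathbb D_{1/2}$ where $|f-p|\le2R$. So $\tilde f(\zeta)=f(r'\zeta/(KR))$ has $\lambda_{\tilde f}\le r'$ on $\mathbb D$ and stays over $|z|\le2r'$.

By (2.2), the positive function $\tau\circ\tilde f$ satisfies $|\Delta(\tau\circ\tilde f)|\lesssim|\nabla(\tau\circ\tilde f)|$. Harnack's inequality and the interior gradient estimate give $|\nabla\log(\tau\circ\tilde f)(0)|\lesssim1$. Consequently
$$|d\log\tau(v)|+|v|/r\lesssim(R/r)\,g(x,v)\qquad(x\in\mathcal B_r).$$
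On the top face of $\mathcal B_r$ we have $\tau\ge5t$, while $\tau\le3t$ on $\mathcal B_r'$. So passing from outside $\mathcal B_r$ into $\mathcal B_r'$ costs length $\gtrsim(\log(1/r))^{-1/2}$.

Take $r_1$ small and $r_{j+1}=r_j/\log(1/r_j)$. By (5.3),
$$P(p,r_{j+1})=o(\mu(B(p,r_j/2)))=o(P(p,r_j)).$$
Thus $\mathcal B_{r_{j+1}}\subset\mathcal B'_{r_j}$, and a curve tending to $p$ makes disjoint crossings for all large $j$. Since $\log(1/r_j)=O(j\log j)$, the sum of their lengths diverges. ∎

A doubling measure on $M$ also satisfies $\mu(B(q,s))\lesssim(s/r)^a\mu(B(q,r))$ for some $a>0$ and all small $s\le r$. Since $I_r(q)=\int_0^r\mu(B(q,s))\,ds/s$, this gives
$$P(p,r)\lesssim\mu(B(p,r))\lesssim(r/R)^a\mu(B(p,R))\lesssim(r/R)^a\mu^*(p,R).$$
So (5.3) holds, which proves Theorem B(2). ∎

## 6. Proof of Theorem C

We first construct the mean curvature as a function in the plane. It will have narrow peaks of small mass and large logarithmic potential.

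Put $A=1000$. For a dyadic square $S$ with side $s$ and centre $c_S$, and a function $u\ge0$, define
$$\mathsf M_S(u)=\int_{|z-c_S|\le As}u,\qquad \Pi_S(u)=\int u(z)\log^+\frac{2s}{|z-c_S|}.$$
We want $\mathsf M_S(H)\lesssim\Pi_S(H)$. Both sides are linear, so this inequality is preserved under sums.

### 6.1. A tree of bumps

The *bump*
$$\beta_{a,\epsilon}(z)=\frac{\epsilon^2}{\pi(\epsilon^2+|z-a|^2)^2}$$
has mass $1$, half of which lies in $|z-a|\le\epsilon$. Call it *regular for $S$* if $s\le\epsilon$ or $|a-c_S|\ge2As$. A regular bump is comparable to a constant on $|z-c_S|\le As$, so it satisfies $\mathsf M_S\lesssim\Pi_S$.

A *node* is a tuple $(a,\sigma,N,\alpha)$, where $a\in\mathbb C$, $\sigma,\alpha>0$, and $N\in\{1,2,4,\dots\}$. It carries a *wide bump* $\alpha\beta_{a,\sigma}$ and a *narrow bump* $\alpha\beta_{a,2^{-N}\sigma}$. If $N=1$, it has no children. If $N\ge2$, it has one child
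$$(c_{S'},\ s',\ N/2,\ \theta\alpha/N)$$
for each dyadic square $S'$ whose side $s'$ satisfies $2^{-N}\sigma\le s'\le\sigma/2$ and $|c_{S'}-a|\le4As'$. Here $\theta=\frac12(8A+1)^{-2}$, so the weights of the children sum to at most $\alpha/2$.

A root $(a,\sigma,N,\alpha)$ generates a finite tree. Let $\Gamma$ be the sum of all its bumps. Then $\Gamma$ has mass at most $4\alpha$, all centres lie within $4A\sigma$ of $a$, and all radii lie in $[2^{-2N}\sigma,\sigma]$.

**Lemma 10.** We have $\mathsf M_S(\Gamma)\le C\,\Pi_S(\Gamma)$ with an absolute constant, unless the root satisfies both $s\ge10^4A\sigma$ and $|a-c_S|\le3As$.

*Proof.* Call a node *small* if $4A\sigma\le s$. Call it *active* if it is not small, $2^{-N}\sigma\le s$, and $|a-c_S|\le4As$.

Suppose the root is small and lies within $3As$ of $c_S$. Then $\sigma\asymp s$ by hypothesis, and its wide bump alone gives $\Pi_S(\Gamma)\gtrsim\alpha$. This suffices, so assume we are not in this case.

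Consider a node carrying an irregular bump. If it is not small, it is active. If it is small, take its oldest small ancestor, possibly the node itself. This ancestor has centre within $(2A+1)s$ of $c_S$, so it is not the root. Its parent is not small, has centre within $(2A+2)s$ of $c_S$, and has narrow radius at most $s$. So the parent is active. The irregular bumps therefore have total mass at most $4\sum_{\text{active}}\alpha$.

Now take an active node. If $N\ge2$ and $s\le\sigma/2$, it has a child associated with $S$. The narrow bump of that child contributes $\gtrsim(\theta\alpha/N)N$ to $\Pi_S(\Gamma)$. Otherwise $s\asymp\sigma$, and the node's own wide bump contributes $\gtrsim\alpha$. Distinct active nodes give distinct bumps, so $\sum_{\text{active}}\alpha\lesssim\Pi_S(\Gamma)$. Adding the regular bumps finishes the proof. ∎

### 6.2. The function $H$

For large $n$, put $k_n=n^{1/10}$ and let $N_n$ be the power of $2$ in $[n,2n)$. Let $\mathcal E_n$ be the set of dyadic squares of side $2^{-n}$ with $|c_S|\le k_n2^{-n}$. For $S\in\mathcal E_n$, let $\Gamma_S$ be generated by the root
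$$\big(c_S,\ 2^{-n}/(100A),\ N_n,\ 2^{-n}\big).$$
With $l(r)=\log(1/r)$, define for small $z\neq0$
$$b=\sum_{n\ge n_0}\sum_{S\in\mathcal E_n}\Gamma_S,\qquad \omega(r)=e^{-l(r)\log\log l(r)},\qquad H(z)=\omega(|z|)\,b(z),$$
and set $H(0)=0$. For small $r$,
$$\log\log l(r)\le r\omega'(r)/\omega(r)\le2\log\log l(r).\tag{6.1}$$

Level $n$ has mass $O(k_n^22^{-n})$. Its bumps have centres in $2^{-n-1}\le|a|\le2k_n2^{-n}$ and radii between $c2^{-5n}$ and $2^{-n}$. If $2^{-n}>4r$, its density on $|z|\le r$ is $O(k_n^22^n)$. Summing over $n$ gives the first estimate below, and the wide bumps of the roots give the second:
$$\int_{|z|\le r}b\lesssim r\,l(r)^{1/5},\qquad b(z)\gtrsim1/|z|.\tag{6.2}$$

**Smoothness.** Every bump that occurs satisfies $\epsilon+|z-a|\gtrsim|z|^{10}$. Indeed, either $|z-a|\ge|z|/2$, or its level $n$ satisfies $2^{-n}\gtrsim|z|^2$. Also $|\nabla^i\beta_{a,\epsilon}|\le C_i(\epsilon+|z-a|)^{-2-i}$, and the total mass is finite. Hence $b$ is smooth away from $0$, with
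$$|\nabla^ib(z)|\le C_i|z|^{-10(2+i)}.\tag{6.3}$$
The function $\omega$ and its derivatives decay faster than every power. So $H$ is smooth, flat at $0$, and positive elsewhere.

**The inequality $\mathsf M_S(H)\lesssim\Pi_S(H)$.** Let $S$ be near $0$, with side $s=2^{-n}$ and $n$ large.

Suppose $S\notin\mathcal E_n$. A root with $10^4A\sigma\le s$ has level at least $n+6$. Its centre then satisfies $|a|\le k_ns/2$, so $|a-c_S|>3As$. Lemma 10 thus applies to every tree and gives $\mathsf M_S(b)\lesssim\Pi_S(b)$. By (6.1), $\omega(|z|)$ is comparable to a constant on $|z-c_S|\le As$. The inequality for $H$ follows.

Suppose $S\in\mathcal E_n$, and put $\omega_0=\omega(|c_S|/2)$. By (6.1), $\omega(|z|)\le(\log n)^C\omega_0$ on $|z-c_S|\le As$. Then (6.2) gives
$$\mathsf M_S(H)\lesssim(\log n)^Cn^{3/10}s\,\omega_0.$$
The narrow bump of the root of $\Gamma_S$ gives $\Pi_S(H)\gtrsim n\,s\,\omega_0$, which dominates this.

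### 6.3. The domain

By scaling, the implicit function theorem and elliptic regularity, the equation
$$\operatorname{div}\big(\nabla\phi/\sqrt{1+|\nabla\phi|^2}\big)=H$$
has a smooth solution near $0$ with $\phi(0)=0$ and $|\nabla\phi|\le1$.

Intersect $\{x_3>\phi\}$ with a small ball $\{|x|<\epsilon\}$. The two boundaries meet transversally along a curve on which $H>0$. Near this curve, both $|x|^2-\epsilon^2$ and the local defining function $\psi$ of §2 have Hessians with positive trace on every 2-plane. A regularized maximum of the two functions has the same property, and has nonzero gradient there.

Rounding the corner in this way gives a smooth bounded domain $D$. Its boundary is the graph of $\phi$ near $0$ and has positive mean curvature away from $0$. Since $H$ is flat, $0$ has infinite type.

**Condition (W).** Away from $0$ this is clear. For $p$ near $0$, take a dyadic square $S\ni z(p)$ with $r/8\le s<r/4$. The graph map is 2-bi-Lipschitz, so
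$$\mu(B(p,100r))\lesssim\mathsf M_S(H)\lesssim\Pi_S(H)\le P(p,r).$$

**Condition (5.3).** At points where $H>0$ this is clear. At $0$, split the integral defining $I_r(q)$ at distance $r^{20}$ from $q$. Using (6.3) on the inner part and (6.2) on the outer part gives
$$P(0,r)\lesssim\omega(2r)\,r\,l(r)^{6/5}.$$
Let $R=r\sqrt{l(r)}$. By (6.2), $\mu^*(0,R)\gtrsim\omega(R)R$. By (6.1), the ratio $\omega(R)/\omega(2r)$ eventually exceeds every fixed power of $l(r)$. So (5.3) holds at $0$.

Proposition 9 now shows that $D$ satisfies (H). ∎
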